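# Sharp Adams inequalities on $\mathbb R^n$ for rough kernels: the optimal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontana and Morpurgo proved the sharp Adams inequality on $\mathbb R^n$, under Ruf's condition, for the Riesz potential and for the kernels $g(x/|x|)|x|^{\alpha-n}$ with $g$ Lipschitz and nonnegative. On sets of finite measure it is enough that $g\in L^{n/(n-\alpha)}$. We show that this is enough on $\mathbb R^n$, $n\ge2$, if and only if $\alpha=n/2$. For every other order, the optimal requirement on the modulus of continuity of $g$ is the Dini condition $\int_0\omega(t)^{n/(n-\alpha)}dt/t<\infty$. Below the critical exponent no regularity is needed if $\alpha>n/2$. If $\alpha<n/2$, there are positive continuous $g$ for which the inequality fails with every exponent.

**Table of contents**

1. Introduction
   - *Theorem 1: Optimal regularity at the critical exponent*
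   - *Theorem 2: Inequalities below the critical exponent*
   - *Theorem 3 and Corollary 4: Level sets and exact growth*
2. Proofs of the positive results
3. Test functions, and counterexamples for $\alpha<n/2$
4. A counterexample for $\alpha>n/2$

## 1. Introduction

Trudinger's borderline embedding [Tr] was given its sharp form by Moser [Mo] for the gradient, and by Adams [A] for derivatives of higher order. Adams worked with the Riesz potential, and his argument uses only the distribution function of the kernel. It therefore extends to other homogeneous kernels. Throughout this paper
$$0<\alpha<n,\qquad p=\frac n\alpha,\qquad q=\frac n{n-\alpha},\qquad S=S^{n-1},\qquad x^*=\frac x{|x|}.$$
For a nonzero $g\in L^q(S)$ we put
$$K_g(x)=g(x^*)|x|^{\alpha-n},\qquad T_gf=K_g*f,\qquad A_g=\frac1n\int_S|g|^q .$$
We allow $g$ and $f$ to take values in $\mathbb R^m$, with the scalar product in the convolution. With no further hypothesis on $g$, one has for $\|f\|_p\le1$
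$$\int_E\exp\Big[\frac1{A_g}|T_gf|^q\Big]dx\le C\big(|E|+|\operatorname{supp}f|\big),\tag{1}$$
see Cohn–Lu [CL] and [FM1, Corollary 6].

On the whole space, control of the support is replaced by Ruf's condition. We say that $(\mathrm A_\gamma)$ holds for $g$ if there is $C$ such that, for all measurable $E$ and all compactly supported $f$,
$$\|f\|_p^p+\|T_gf\|_p^p\le1\quad\Longrightarrow\quad\int_E\exp\big[\gamma|T_gf|^q\big]dx\le C(1+|E|).\tag{$\mathrm A_\gamma$}$$
This is equivalent to a bound for the regularized exponential on $\mathbb R^n$ [FM1, Lemma 9].

After the results of Ruf [R], Li–Ruf [LR] and Lam–Lu [LL] for derivatives of first and second order, Fontana and Morpurgo proved $(\mathrm A_\gamma)$ with $\gamma=1/A_g$ for the Riesz potential and for all nonnegative Lipschitz $g$ ([FM1, Theorems 1 and 7], see also [FM2]). Qin [Q] removed the sign condition and obtained the stronger inequality with exact growth, which originates in [IMN] and [MS]. Morpurgo and Qin [MQ] replaced the Lipschitz condition by a pointwise size bound and an integral condition of Hörmander type. For $K_g$, their hypotheses hold when $g$ is bounded and
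$$\int_0^{1/2}\omega_q(g,t)^q\,\frac{dt}t<\infty,\qquad\text{where}\quad\omega_q(g,t)=\sup_{|h|\le t}\|K_g(\cdot+h)-K_g\|_{L^q(1<|x|<2)}.\tag{2}$$

Neither (1) nor the constant $A_g$ involves any regularity, so one may ask whether regularity is needed at all. Our main theorem answers this for every $n$ and $\alpha$. By a *modulus* we mean a concave nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0+)=\omega(0)=0$.

**Theorem 1.**

*(a) If $\alpha=n/2$, then $(\mathrm A_\gamma)$ holds with $\gamma=1/A_g$ for every nonzero $g\in L^2(S)$. For each such $g$ this constant is sharp.*

*(b) For any $\alpha$, $(\mathrm A_\gamma)$ holds with $\gamma=1/A_g$ for every nonzero $g\in L^q(S)$ satisfying (2).*

*(c) Let $n\ge2$ and $\alpha\ne n/2$, and let $\omega$ be a modulus with $\int_0^1\omega(t)^q\,dt/t=\infty$. Then there is a scalar $g\in L^q(S)$ with $\omega_q(g,t)=O(\omega(t))$ for which $(\mathrm A_\gamma)$ fails with $\gamma=1/A_g$. If $\alpha<n/2$, $g$ can be taken positive, with $|g(\theta)-g(\theta')|\le C\omega(|\theta-\theta'|)$.*

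Thus, for $n\ge2$ and $\alpha\neq n/2$, the critical inequality holds for all kernels of modulus $O(\omega)$ if and only if $\int_0^1\omega^q\,dt/t<\infty$. Part (b) is in [MQ] when $g$ is bounded. The main new points are (a) and (c). When $n=1$, condition (2) is automatic.

The failure in (c) is of a different nature on the two sides of $n/2$.

**Theorem 2.** *Let $n\ge2$.*

*(a) If $\alpha>n/2$, then $(\mathrm A_\gamma)$ holds for every nonzero $g\in L^q(S)$ and every $\gamma<1/A_g$.*

*(b) Let $\alpha<n/2$, and let $g\neq0$ satisfy*
$$|g(\theta)-g(\theta')|\le C\Big(\log\frac4{|\theta-\theta'|}\Big)^{-\beta}.\tag{3}$$
*If $\beta>\frac12-\frac\alpha n$, then $(\mathrm A_\gamma)$ holds for every $\gamma<1/A_g$. For $\beta=\frac12-\frac\alpha n$ there is a positive $g$ satisfying (3) for which $(\mathrm A_\gamma)$ fails for every $\gamma>0$.*

For $\alpha<n/2$ the classes (3) therefore have two thresholds. The critical inequality holds throughout the class exactly when $\beta>1-\alpha/n$, and the subcritical ones exactly when $\beta>1/2-\alpha/n$.

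We prove the positive statements in a form which involves no norm of $T_gf$. Write $u_F$ for the mean of $u$ over $F$.

**Theorem 3.** *Let $g$ and $\gamma$ be as in Theorem 1(a), Theorem 1(b), Theorem 2(a), or the first part of Theorem 2(b). There is $C$ such that the following holds for $u=T_gf$, whenever $f$ is compactly supported and $\|f\|_p\le1$. For every cube $Q$ and every $F\subseteq Q$ with $|F|\ge|Q|/2$,*
$$\int_Q\exp\big[\gamma|u-u_F|^q\big]dx\le C|Q|,\tag{4}$$
*and for every $s\ge0$,*
$$\int_{\{|u|>s\}}\exp\big[\gamma(|u|-s)^q\big]dx\le C\,\big|\{|u|>s\}\big|.\tag{5}$$

**Corollary 4.** *Under the same hypotheses $(\mathrm A_\gamma)$ holds. Moreover, for every continuous nondecreasing $\Psi$ with $\Psi(0)=0$,*
$$\int_{\{|u|>1\}}e^{\gamma|u|^q}\,\Psi\big(|u|^{1-q}\big)\,dx\le C\int_{\mathbb R^n}\Psi\big(\min\{|u|,1\}\big)\,dx .\tag{6}$$

The choice $\Psi(s)=s^p$ gives the exact growth inequality of [Q], and other powers give those of [MQ]. For the gradient, (5) is Moser's inequality applied to $(|u|-s)_+$. Estimates of BMO type without sharp constants are in [DL] for Dini kernels and in [MaS] for the Riesz potential.

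The counterexamples rest on the following observation. Test functions for $(\mathrm A_\gamma)$ normally occupy the scales $1<|x|<\lambda$, the upper limit being imposed by $\|T_gf\|_p$. A component of $g$ with angular frequency $N$ is lost at the scales below $N$, but it can be used beyond $\lambda$, up to about $\lambda N^{\min\{1,p/2\}}$. For $p=2$ the gain and the loss cancel by orthogonality. For $p\ne2$ the gain can be larger.

Our characterization concerns classes of kernels, and we do not give a criterion for an individual $g$. The counterexample for $\alpha>n/2$ is a sum of increasingly concentrated, sign-changing blocks. We do not know whether it can be taken bounded or positive.

We write $K,T,A$ for $K_g,T_g,A_g$ when $g$ is fixed, and $\langle g,h\rangle=\int_Sg\cdot h$. The Fourier transform is $\hat f(\xi)=\int fe^{-2\pi ix\cdot\xi}dx$.

## 2. Proofs of the positive results

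### A preliminary lemma

The following is a two-scale version of the Adams–Garsia argument [A].

**Lemma 5.** *Let $|Q|=1$, and for $y\ge0$ let $\mathcal P_y$ be the set of probability densities on $Q$ bounded by $e^y$. For $w\in L^1(Q)$ put $U(y)=\sup_{\rho\in\mathcal P_y}\int w\rho$. Then*
$$\int_Q\exp(w_+^q)\,dx\le\int_0^\infty\exp\big(U_+(y)^q-y\big)\,dy .$$
*The right side is at most $C(q,C_1)$ if, for all $0\le y_1\le y_2$ and $0\le b\le1$,*
$$(1-b)U(y_1)+bU(y_2)\le\big(y_1+b^q(y_2-y_1)+C_1\big)^{1/q}.\tag{7}$$

**Proof.** The decreasing rearrangement of $w$ at $e^{-y}$ is at most $U(y)$, which gives the first assertion. The right side equals $\int_{\mathbb R}|E_\tau|e^{-\tau}d\tau$, where $E_\tau=\{y\ge0:y-U_+(y)^q\le\tau\}$. These sets increase with $\tau$, and by (7) they are empty for $\tau<-C_1$. It suffices to show that $|E_\tau|\lesssim\tau+C_1$ for $\tau\ge0$.

Let $\tau<y_1<y_2$ with $y_1,y_2\in E_\tau$, and put $s_i=(y_i-\tau)^{1/q}\le U(y_i)$. By (7),
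$$\big(s_1+b(s_2-s_1)\big)^q\le s_1^q+b^q(s_2^q-s_1^q)+\tau+C_1 .$$
Convexity gives $q(s_2-s_1)(bs_1^{q-1}-b^qs_2^{q-1})\le\tau+C_1$. Taking $b=s_1/(2s_2)$, we get
$$s_1^q(1-s_1/s_2)\le c_q(\tau+C_1).$$
So either $s_1^q\le2c_q(\tau+C_1)$, or else $s_2\le2s_1$ and $y_2-y_1\le qs_2^q(1-s_1/s_2)\le q2^qc_q(\tau+C_1)$. ///

### Proof of Theorem 3

The dilation $f\mapsto\lambda^\alpha f(\lambda\,\cdot)$ preserves $\|f\|_p$ and turns $u$ into $u(\lambda\,\cdot)$. So in (4) we may assume that $Q$ is centered at $0$ and $|Q|=1$. Let $B=B(0,3\sqrt n)$. Given $\rho_i\in\mathcal P_{y_i}$, put
$$\rho=(1-b)\rho_1+b\rho_2,\qquad\varphi=\frac{\chi_F}{|F|}\in\mathcal P_{\log2},\qquad\sigma=\rho-\varphi,\qquad k(z)=\int K(x-z)\sigma(x)\,dx .$$
Then $\int(u-u_F)\rho=\int u\sigma=\int k\cdot f$.

Let $f_1=f\chi_B$ and $\Phi(s)=f_1^*(e^{-s})e^{-s/p}$, so that $\|\Phi\|_p=\|f_1\|_p$. We have $K^*(t)=(A/t)^{1/q}$. O'Neil's inequality [O],
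$$(K*f_1)^{**}(t)\le tK^{**}(t)f_1^{**}(t)+\int_t^\infty K^*f_1^*,$$
gives, for $\rho_0\in\mathcal P_y$,
$$\Big|\int\rho_0\,Tf_1\Big|\le A^{1/q}\int a(s,y)\Phi(s)\,ds,\qquad a(s,y)=\chi_{(-\log|B|,\,y)}(s)+pe^{(y-s)/q}\chi_{(y,\infty)}(s).$$
Now
$$(1-b)a(\cdot,y_1)+ba(\cdot,y_2)+a(\cdot,\log2)\le\chi_{(0,y_1)}+b\chi_{(y_1,y_2)}+e,\qquad\|e\|_1+\|e\|_\infty\le C .$$
Apply Hölder's inequality to $f_1$, then to $f-f_1$, and then to the sum of the two bounds. This gives
$$\Big|\int u\sigma\Big|^q\le A\big(y_1+b^q(y_2-y_1)\big)+C+\|k\|^q_{L^q(B^c)} .\tag{8}$$

**Case 1: $g$ satisfies (2).** We have $k(z)=\iint\big(K(x-z)-K(x'-z)\big)\rho(x)\varphi(x')\,dx\,dx'$. By Minkowski's inequality and homogeneity,
$$\|k\|^q_{L^q(B^c)}\le\sum_{j\ge1}\omega_q(g,2^{-j})^q<\infty .$$
So (7) holds for $w=\pm A^{-1/q}(u-u_F)$, and (4) follows.

**Case 2: $\alpha=n/2$.** If $Y$ is a spherical harmonic of degree $j$, the Fourier transform of $Y(x^*)|x|^{-n/2}$ is $i^{-j}Y(\xi^*)|\xi|^{-n/2}$ [SW, Ch. IV, Theorem 4.1]. Hence $\hat K=m(\xi^*)|\xi|^{-n/2}$ with $\|m\|_2^2=\|g\|_2^2=nA$, and
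$$\|k\|_2^2=\int_S|m(\theta)|^2\int_0^\infty|\hat\sigma(r\theta)|^2\,\frac{dr}r\,d\theta .\tag{9}$$
Since $\int\sigma=0$, the inner integral equals $-\iint\log|(x-x')\cdot\theta|\,\sigma(x)\sigma(x')\,dx\,dx'$. To see this, insert the factor $e^{-\epsilon r}$, use $\int_0^\infty e^{-\epsilon r}(\cos rt-1)\,dr/r=-\frac12\log(1+t^2/\epsilon^2)$, and let $\epsilon\to0$. Therefore
$$\|k\|_2^2=\iint\mathcal L(x-x')\sigma(x)\sigma(x')\,dx\,dx',\qquad\mathcal L(x)=\int_S|m(\theta)|^2\log\frac1{|x\cdot\theta|}\,d\theta .$$

We claim that $e^{\mathcal L/A}\in L^1(S)$. Write $|m|^2/A$ as a bounded function plus a function $m_1\ge0$ of integral $\nu\in(0,1)$. The bounded part contributes a bounded factor to $e^{\mathcal L/A}$. By Jensen's inequality, the other factor is at most $\nu^{-1}\int m_1(\theta)|x\cdot\theta|^{-\nu}d\theta$, which is integrable on $S$.

Since $\mathcal L(rx)=\mathcal L(x)-nA\log r$, it follows that $|\{\mathcal L>A\tau\}|=c\,e^{-\tau}$ with $c<\infty$. For $\rho_0\in\mathcal P_y$ we obtain
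$$\mathcal L*\rho_0\le Ay+A\int_y^\infty e^y\,|\{\mathcal L>A\tau\}|\,d\tau=Ay+Ac .$$
Also $\mathcal L\ge-C$ on $Q-Q$, which bounds the terms pairing $\rho$ with $\varphi$. Expanding the quadratic form,
$$\|k\|_2^2\le A\big[\big((1-b)^2+2b(1-b)\big)y_1+b^2y_2\big]+C=A\big[y_1+b^2(y_2-y_1)\big]+C .$$
This gives (7) again, and so (4).

**Case 3: the hypotheses of Theorem 2.** Take $b=0$ and $y_1=y$. By (8) and the first part of Lemma 5, it suffices to prove
$$\|k\|^q_{L^q(B^c)}\le\epsilon y+C_\epsilon\qquad\text{for every }\epsilon>0.\tag{10}$$
On $B^c$ let $d\mu=|z|^{-n}dz$, and define the linear map
$$Vg(z)=\int g\big((x-z)^*\big)\sigma(x)\,dx .$$
For $x\in Q$ and $z\notin B$ we have $|x-z|^{-n/r}=|z|^{-n/r}(1+O(1/|z|))$. So, for $r=2$ or $r=q$, the norm $\|Vg\|_{L^r(\mu)}$ differs by $O(\|g\|_r)$ from the $L^r(B^c)$ norm of $z\mapsto\int g((x-z)^*)|x-z|^{-n/r}\sigma(x)\,dx$. For $r=q$ this function is $k$.

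We have $|\hat\sigma(r\theta)|\lesssim\min\{r,1\}$. The marginal of $\sigma$ in the direction $\theta$ is $O(e^y)$ and has $L^1$ norm at most $2$, so $\int_0^\infty|\hat\sigma(r\theta)|^2dr\lesssim e^y$. Hence the inner integral in (9) is $O(1+y)$. Formula (9) applies to the kernel $g(x^*)|x|^{-n/2}$ for any $g\in L^2(S)$, so
$$\|Vg\|_{L^2(\mu)}\lesssim(1+y)^{1/2}\|g\|_2,\qquad\|Vg\|_\infty\le2\|g\|_\infty .\tag{11}$$

If $\alpha>n/2$, then $q>2$, and the Riesz–Thorin theorem gives $\|Vg\|^q_{L^q(\mu)}\lesssim(1+y)\|g\|_q^q$. Split $g$ into a Lipschitz function, to which Case 1 applies, and a function small in $L^q$. This proves (10).

If $\alpha<n/2$, then $q<2$. For $j\geq0$ let $Z_j=\{z\notin B:2^j\le\log|z|<2^{j+1}\}$, so that $\mu(Z_j)\lesssim2^j$. Mollifying at the scale $\tau=\exp(-2^{j-1})$, write $g=g'+g''$ with $\operatorname{Lip}g'\lesssim1/\tau$ and $\|g''\|_\infty\lesssim2^{-j\beta}$. On $Z_j$ we have $|Vg'|\lesssim1/(\tau|z|)\le\tau$. By (11) and Hölder's inequality,
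$$\|Vg\|^q_{L^q(Z_j,\mu)}\lesssim2^{j(1-q/2)}\,2^{-j\beta q}\,(1+y)^{q/2}.$$
The sum over $j$ converges, because $\beta>\frac12-\frac\alpha n=\frac1q-\frac12$. This proves (10), and completes the proof of (4).

To prove (5) we use the Calderón–Zygmund covering. We may assume that $\Omega=\{|u|>s\}$ has finite measure. The maximal dyadic cubes $Q_j$ with $|Q_j\cap\Omega|>|Q_j|/2$ cover $\Omega$ almost everywhere. Their parents $Q_j'$ satisfy $\sum|Q_j'|\le2^{n+1}|\Omega|$ and $|Q_j'\setminus\Omega|\ge|Q_j'|/2$. For $F=Q_j'\setminus\Omega$ we have $|u_F|\le s$. Summing (4) over $j$ gives (5). ///

### Proof of Corollary 4

Let $f\neq0$ and $\|f\|_p^p+\|u\|_p^p\le1$. Put $s=\|u\|_p$ and $w=(|u|-s)_+/\|f\|_p$. As in [FM1, Lemma 10], Hölder's inequality gives
$$|u|\le\|f\|_p\,w+\|u\|_p\le(w^q+1)^{1/q}.$$
Since $|\{|u|>s\}|\le1$, inequality (5) applied to $f/\|f\|_p$ yields $(\mathrm A_\gamma)$.

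Next, let $0<s<1$. Where $|u|>1$ and $s\le|u|^{1-q}$, we have $(|u|-s)^q\ge|u|^q-qs|u|^{q-1}\ge|u|^q-q$. So (5) gives
$$\int_{\{|u|>1,\ s\le|u|^{1-q}\}}e^{\gamma|u|^q}dx\le C\,|\{|u|>s\}| .$$
Integrating with respect to $d\Psi(s)$ over $(0,1)$ gives (6). ///

This proves all the inequalities asserted in Theorems 1 and 2.

## 3. Test functions, and counterexamples for $\alpha<n/2$

### Preliminary lemmas

Replacing $g(\theta)$ by $g(-\theta)$ changes none of our statements. So from now on we take $Tf(x)=\int K(z-x)f(z)\,dz$.

**Lemma 6.** *If $(\mathrm A_\gamma)$ holds, then for all $\lambda\ge1$ and all compactly supported $f$ with $f,Tf\in L^p$,*
$$I_\lambda(f):=(Tf)_{B_1}-\frac1p\|f\|_p^p-\frac{\lambda^{-n}}p\|Tf\|_p^p\le\frac n{q\gamma}\log\lambda+C .$$
*For $\gamma=1/A_g$ the right side is $\frac1q\|g\|_q^q\log\lambda+C$.*

**Proof.** Let $X^p=\|f\|_p^p+\lambda^{-n}\|Tf\|_p^p$. Apply $(\mathrm A_\gamma)$ to $\lambda^\alpha f(\lambda\,\cdot)/X$, and use Jensen's inequality on $B_{1/\lambda}$. We get $(Tf)_{B_1}\le X\big(\frac n\gamma\log\lambda+C\big)^{1/q}$. Now use Young's inequality. ///

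If $W$ is homogeneous of degree $\alpha-n$, rearrangement gives
$$\int|Wv|\lesssim\|W\|_{L^q(S)}\|v\|_1^{1/p}\|v\|_\infty^{1/q}.\tag{12}$$
Our test functions are superpositions
$$f(x)=\int t^{-\alpha}v_t(x/t)\,\frac{dt}t,\qquad\text{so that}\qquad Tf(x)=\int(Tv_t)(x/t)\,\frac{dt}t,\tag{13}$$
with $t$ in a bounded subset of $[1,\infty)$. By Minkowski's inequality and (12),
$$\|Tf\|_p\le\int t^\alpha\|Tv_t\|_p\frac{dt}t,\qquad|(Tf)_{B_1}-Tf(0)|\lesssim\int\frac{\|\nabla v_t\|_1+\|\nabla v_t\|_\infty}t\,\frac{dt}t .\tag{14}$$

Fix $\zeta\in C_c^\infty(\frac12,2)$ with $\zeta\ge0$ and $\int\zeta\,dr/r=1$. For a function $h$ on $S$ put $\tilde h(x)=h(x^*)|x|^{-\alpha}\zeta(|x|)$. If $v_t=\tilde h_t$, then polar coordinates and Jensen's inequality give
$$Tf(0)=\int\langle g,h_t\rangle\frac{dt}t,\qquad\|f\|_p^p\le\int\|h_t\|_p^p\frac{dt}t .\tag{15}$$

**Sharpness in Theorem 1(a).** Let $h$ be smooth, and let $v=c_1\tilde h+c_22^{-\alpha}\tilde h(\cdot/2)$, where $c_1+c_2=1$ and $c_1+2^{n/2}c_2=0$. Then $\int v=0$, so $Tv\in L^2$ by (9). Take $v_t=v$ for $1<t<\lambda$. The function $f$ differs by $O(1)$ in $L^2$ from the one built on $\tilde h$. By (14) and (15),
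$$I_\lambda(f)\ge\big(\langle g,h\rangle-\tfrac12\|h\|_2^2-o(1)\big)\log\lambda\qquad\text{as }\lambda\to\infty.$$
Apply Lemma 6 and let $h\to g$ in $L^2$. This gives $\gamma\le1/A_g$. ///

From now on $n\ge2$ and all functions are scalar. Write $\xi=(\xi',\xi_n)$ and $\Gamma=\{|\xi'|\le|\xi_n|\}$. We use the phase
$$\psi(x)=\frac{x_n}{x_1}+\frac{x_2^2+\dots+x_{n-1}^2}{2x_1^2},$$
which is homogeneous of degree $0$. We have $\nabla\psi(e_1)=e_n$ and $\det\psi''(e_1)=-1$, and $\partial_1\psi<0$ where $x_1,x_n>0$. So there are open cones $\mathcal U$, arbitrarily close to $e_1$, such that on $\overline{\mathcal U}\setminus\{0\}$
$$\det\psi''\ne0,\qquad\partial_1\psi\ne0,\qquad\nabla\psi\in\operatorname{int}\Gamma .$$

Let $b\in C_c^\infty(\mathcal U)$ and $|\nu|\ge1$. Stationary phase and integration by parts [H, Theorems 7.7.1 and 7.7.5] give
$$\big|\widehat{be^{i\nu\psi}}(\xi)\big|\lesssim|\nu|^{-n/2},\qquad\widehat{be^{i\nu\psi}}(\xi)=O\big((|\nu|+|\xi|)^{-\infty}\big).\tag{16}$$
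The first bound holds for all $\xi$. The second holds when $2\pi\xi/\nu$ is outside a fixed neighborhood of $\nabla\psi(\operatorname{supp}b)$. Both hold for the $\xi$-derivatives as well. Since $\nabla\psi$ is tangent to $S$, we also have $\int_Sae^{i\nu\psi}=O(|\nu|^{-\infty})$ for $a\in C_c^\infty(\mathcal U\cap S)$.

**Lemma 7.** *Let $\omega$ be a modulus with $\int_0^1\omega^q\,dt/t=\infty$, and let $B\ge3$. There are sequences $\epsilon_k,N_k$, with $\epsilon_1$ as small and $N_1$ as large as we wish, such that*
$$N_{k+1}\ge N_k^B,\qquad\epsilon_{k+1}\le\frac{\epsilon_k}B,\qquad\epsilon_k\ge\frac1{N_k},\qquad\sum_k\epsilon_k^q\log N_k=\infty,$$
$$\bar\omega(t):=\sum_k\epsilon_k\min\{1,N_k^2t\}=O(\omega(t)).$$

**Proof.** Consider the pairs $N=\exp(B^i)$, $\epsilon=\omega(N^{-2})$, for $i\ge1$. Since $\omega$ is monotone, the series $\sum\epsilon^q\log N$ diverges. The pairs with $\epsilon<1/N$ contribute a finite amount, and we discard them.

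Group the remaining pairs according to the integer part of $\log_B(1/\epsilon)$. Each group is finite, and its last pair carries a fixed fraction of its sum. Keep only the last pairs. Then keep only the even or only the odd groups, so that the series still diverges, and drop finitely many initial terms.

By concavity, each term of $\bar\omega(t)$ is at most $\omega(t)$. The terms with $N_k^2t\ge1$ decrease geometrically. The others increase geometrically, since $\epsilon_{k+1}N_{k+1}^2\ge N_{k+1}\ge2\epsilon_kN_k^2$. ///

In the rest of this section $\alpha<n/2$, so that $q<2<p$. Fix a nonzero $a\in C_c^\infty(\mathcal U\cap S)$ with $0\le a\le1$. Put $\phi_N=a\cos(N\psi)$ and $c_a=\frac12\int_Sa^2$.

**Lemma 8.** *If $g$ and $h$ are bounded, then $T\tilde h\in L^p$. Moreover $\|T\tilde\phi_N\|_p\lesssim\|g\|_\infty N^{-\alpha}\log N$ for $N\ge2$.*

**Proof.** The first claim follows from $|T\tilde h|\lesssim(1+|x|)^{\alpha-n}$. For the second, let $\|g\|_\infty=1$, and for dyadic $R$ let $T_R$ have the kernel $K\chi_{\{R\le|x|<2R\}}$. By Plancherel's theorem and (16), $\|T_R\tilde\phi_N\|_2\lesssim R^{\alpha-n/2}N^{-n/2}$. Also $\|T_R\tilde\phi_N\|_\infty\lesssim R^\alpha\min\{1,R^{-n}\}$. Hence
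$$\|T_R\tilde\phi_N\|_p\lesssim N^{-\alpha}\min\{1,R^{2\alpha-n}\}.$$
Sum this over $R\ge1/N$. For $R<1/N$ use Young's inequality, which gives $\|T_R\tilde\phi_N\|_p\lesssim R^\alpha$. ///

### Proof of Theorem 1(c) for $\alpha<n/2$

Use Lemma 7 with $B=3$ and $\sum\epsilon_k\le\frac12$, and let
$$g=1+\sum_k\epsilon_k\phi_{N_k}.$$
This function lies between $\frac12$ and $\frac32$, and its uniform modulus of continuity is $O(\bar\omega)$. For $N_1$ large,
$$\langle g,\phi_{N_k}\rangle=c_a\epsilon_k+O(N_k^{-2})\ge c_a\epsilon_k/2 .$$

Let $\lambda=N_J$, and let $\kappa>0$ be a small constant. Take $v_t=\tilde h_t$, where
$$h_t=g^{q-1}\quad(1<t<\lambda),\qquad h_t=\kappa\epsilon_k^{q-1}\phi_{N_k}\quad\big(\lambda N_k^{1/4}<t<\lambda N_k^{1/2},\ k\le J\big),$$
and $h_t=0$ otherwise. Lemma 8 and (14) give $\|Tf\|_p\lesssim\lambda^\alpha$.

We compare $(Tf)_{B_1}$ with $Tf(0)$. By (14), the range $t>\lambda$ contributes $O(1)$ to the difference. For $t<\lambda$, put $h=g^{q-1}$ and $w=T\tilde h$. For small $x$,
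$$w(x)+w(-x)-2w(0)=-\int\big(K(z+x)-K(z)\big)\big(\tilde h(z+x)-\tilde h(z)\big)\,dz=O\big(\bar\omega(|x|)^2\big).$$
Since $w$ is bounded, the same bound holds for all $|x|\le1$. The ball $B_1$ is symmetric, so the range $t<\lambda$ contributes at most
$$C\int_{1/\lambda}^1\bar\omega(t)^2\frac{dt}t\lesssim1+\sum_{k\le J}\epsilon_k^2\log N_k .$$
Here we used that $\bar\omega(t)\lesssim\epsilon_k+\epsilon_{k-1}N_{k-1}^2t$ for $N_k^{-2}\le t\le N_{k-1}^{-2}$.

By (15), for $\kappa$ small there is $c>0$ such that
$$I_\lambda(f)-\frac1q\|g\|_q^q\log\lambda\ge\sum_{k\le J}\big(c\,\epsilon_k^q-C\epsilon_k^2\big)\log N_k-C .$$
Since $q<2$, the right side tends to $+\infty$ with $J$. By Lemma 6, $(\mathrm A_\gamma)$ fails for $\gamma=1/A_g$. ///

### Proof of the negative part of Theorem 2(b)

Let $\beta=\frac1q-\frac12$, and let $J$ run over $J_0,2J_0,4J_0,\dots$, with $J_0$ large. We use the Salem–Zygmund form of the Riesz products [SZ],
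$$R_J(s)=\operatorname{Im}\prod_{k=J+1}^{2J}\big(1+iJ^{-1/2}\cos3^ks\big),\qquad|R_J|\le\sqrt e .$$
This cosine polynomial has at most $3^J$ terms, with coefficients bounded by $1$. Its frequencies are nonzero multiples of $3^{J+1}$, all smaller than $3^{2J+1}/2$. For $J<k\le2J$ the coefficient of $\cos3^ks$ is $J^{-1/2}$. Put
$$g=1+\sum_JJ^{-\beta}a\,R_J(\psi).$$
Then $\frac12\le g\le\frac32$. The modulus of continuity of $g$ is at most $C\sum_JJ^{-\beta}\min\{1,9^Jt\}$, so (3) holds. For $J<k\le2J$, the separation of the frequencies gives
$$\langle g,\phi_{3^k}\rangle=c_aJ^{-1/q}+O(3^{-J})\gtrsim k^{-1/q}.$$

Let $\lambda$ be large and $\Lambda=\log\lambda$. Restrict $k$ to $J_0<k\le\lambda^{\min\{\alpha,1\}/4}$, and take $v_t=\tilde h_t$ with
$$h_t=\sum_kc_k\,\chi_{(\lambda^{1/4},\lambda^{1/2})}(3^{-k}t)\,\phi_{3^k},\qquad c_k=\kappa\,k^{-1/p}\Lambda^{q/2-1}\le1 .$$
By (14) and Lemma 8,
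$$\|Tf\|_p\lesssim\lambda^{\alpha/2}\sum_kk\lesssim\lambda^\alpha,\qquad(Tf)_{B_1}=Tf(0)+O(1).$$
By (15), $Tf(0)\gtrsim\kappa\Lambda^{q/2}\sum_k1/k$.

For each $t$, only $O(\Lambda)$ terms of $h_t$ are nonzero. The image of the measure $a^p\,d\theta$ under $\psi$ has a bounded, compactly supported density. A lacunary series has $L^p$ norm at most a constant times the $\ell^2$ norm of its coefficients [Z, Ch. V, §8]. So (15) and Hölder's inequality give
$$\|f\|_p^p\lesssim\Lambda^{p/2}\sum_kc_k^p=\kappa^p\Lambda^{q/2}\sum_k\frac1k .$$
For $\kappa$ small and $\lambda$ large we obtain $I_\lambda(f)\gtrsim\Lambda^{1+q/2}$. This is incompatible with Lemma 6 for every $\gamma>0$. ///

## 4. A counterexample for $\alpha>n/2$

### Overview and a preliminary lemma

We now prove Theorem 1(c) for $1<p<2<q$. Small oscillations no longer help, because $\epsilon^q\ll\epsilon^2$. We use rare jumps of large size instead.

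There is also a new difficulty. The slow decay of $K$ makes $\|Tf\|_p$ large or infinite unless $f$ has enough cancellation. We deal with this by concentrating the rough part of the Fourier multiplier near one axis, and by taking $f=\partial_1^Lw$.

In this section a test profile $h$ on $S$ is identified with its homogeneous extension of degree $-\alpha$. For a rapidly decreasing $v$, put $v^\sharp(x)=\int_0^\infty t^{-\alpha}v(x/t)\,dt/t$, so that $(\tilde h)^\sharp=h$. We write
$$g^\dagger=|g|^{q-1}\operatorname{sgn}g,\qquad\mathcal B(g,h)=\langle g,h\rangle-\frac1p\|h\|_p^p,\qquad\mathcal D(g,h)=\mathcal B(g,h)-\frac1q\|g\|_q^q .$$
Thus $\mathcal D(g,g^\dagger)=0$. The same notation is used on $S\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$ has normalized measure.

Take an even bump function $b\ge0$ supported near $\pm e_1$, away from $\Gamma$ and from $\{\xi_1=0\}$. Define the real Schwartz function $v_0$ by $\hat v_0=(-2\pi i\xi_1)^\alpha b$, and let $h_0=v_0^\sharp$. Then
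$$h_0(e_1)=\int_0^\infty r^{\alpha-1}v_0(re_1)\,dr=\Big(\int_0^\infty r^{\alpha-1}e^{-r}dr\Big)\int b>0 .$$
Choose $\mathcal U$ so that $h_0>0$ on it, and fix a closed cap $V\subset\mathcal U\cap S$.

**Lemma 9.** *There are bounded functions $G,H_1,H_2$ on $S\times\mathbb T$ with the following properties. Outside $V\times\mathbb T$, $G$ is independent of the variable $s\in\mathbb T$, and $H_1=H_2=0$. The functions $H_1,H_2$ have mean zero in $s$. Finally,*
$$\mathcal D(G,h_0+H_1)=0,\qquad\mu:=\mathcal D(G,h_0)+\frac p2\,\mathcal B(G,H_2)>0 .$$

**Proof.** For small $\tau>0$ let $Y(s)=\chi_{[0,2\pi\tau]}(s)-\tau$ and $d=1+4^{q-1}$. Put
$$H_1=-d\,\chi_Vh_0Y,\qquad H_2=-5^{q-1}\chi_Vh_0Y,$$
and define $G$ by $G^\dagger=h_0+H_1$. On $V$, the ratio $G/h_0^{p-1}$ equals $-4+O(\tau)$ for $s\in[0,2\pi\tau]$, and $1+(p-1)d\tau+O(\tau^2)$ for other $s$. With $I=\int_Vh_0^p$ we find, up to $o(\tau)$,
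$$\langle G,h_0\rangle-\|h_0\|_p^p=I\tau\big[(p-1)d-5\big],\qquad\|G\|_q^q-\|h_0\|_p^p=I\tau\big[4^q-1+q(p-1)d\big],$$
$$\langle G,H_2\rangle=5^qI\tau,\qquad\|H_2\|_p^p=5^qI\tau .$$
Hence
$$q\mu=I\tau\Big[\frac p2\,5^q-(4^q+5q-1)\Big]+o(\tau).$$

Put $x=q-2>0$, so that $\frac p2=\frac{1+x/2}{1+x}$. The bracket is positive if and only if
$$\frac{16}{25}(1+x)\Big(\frac45\Big)^x+\frac9{25}(1+x)\Big(1+\frac{5x}9\Big)5^{-x}<1+\frac x2 .$$
Since $\log\frac54>\frac7{32}$, we have
$$(1+x)\Big(\frac45\Big)^x<\frac{1+x}{1+7x/32}\le1+\frac{25}{32}x .$$
Since $\log5>\frac{14}9$, we have $(1+x)(1+5x/9)\le e^{14x/9}\le5^x$. These two bounds give the claim. ///

### Proof of Theorem 1(c) for $\alpha>n/2$

**Step 1. The constants and the kernel.** We denote by $C_0$ any constant depending only on $n$, $\alpha$, $\zeta$, $v_0$ and upper bounds for $|G|,|H_1|,|H_2|$. We make the following choices, in this order.

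1. Choose $\delta\in(0,\frac1{20})$ with $C_0\delta\le\mu/10$, for the two constants $C_0$ which multiply $\delta$ in Steps 4 and 5.
2. Choose an integer $L$ with $\delta(L-2n-1)\ge2n+1$.
3. Choose $D\ge2$ as in Step 3. It depends only on $n,\alpha,L$.
4. Mollify $G,H_1,H_2$ in $\theta$, and take Fejér means in $s$. This does not increase their sup norms. They become trigonometric polynomials in $s$ with smooth coefficients. The coefficients of the nonzero frequencies are supported in $\mathcal U\cap S$, and $H_1,H_2$ still have mean zero. We keep the same names.

Put $G_N(\theta)=G(\theta,N\psi(\theta))$, and define $H_{1,N},H_{2,N}$ in the same way. As $N\to\infty$, integrals over $S$ of continuous functions of these converge to the corresponding integrals over $S\times\mathbb T$. So, if the approximation in 4 is close enough, then for all large $N$
$$|\mathcal D(G_N,h_0+H_{1,N})|\le\frac\mu{50D},\qquad\mathcal D(G_N,h_0)+\frac p2\mathcal B(G_N,H_{2,N})\ge\frac45\mu .\tag{17}$$

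Finally choose $B$ large, and take $\epsilon_k,N_k$ from Lemma 7, with $N_1$ large. Put
$$\ell_k=\log N_k,\qquad\eta_k=N_k^{-\delta},\qquad M_k=\eta_k^{1/n}\operatorname{diag}(1,\dots,1,\eta_k^{-1}).$$
Then $\det M_k=1$ and $\eta_k|x|\le|M_kx|\le|x|/\eta_k$. The integral over $S$ of a homogeneous function of degree $-n$ is unchanged by composition with $M_k$. Define
$$K_{g_k}=K_{G_{N_k}}\circ M_k,\qquad g=\sum_k\epsilon_kg_k,$$
and write $g_{\le k}$, $g_{<k}$ for the partial sums. We have
$$|K_{g_k}(x)|\le C_0|M_kx|^{\alpha-n},\qquad|\nabla K_{g_k}(x)|\lesssim N_k^2|x|^{-1}|M_kx|^{\alpha-n}.$$
Hence $g\in L^q(S)$, and $\omega_q(g,t)\lesssim\bar\omega(t)\lesssim\omega(t)$.

The blocks $g_k$ are almost disjoint. Indeed, $\rho_k(\theta)=|M_k\theta|^{-n}$ satisfies $\rho_k\le1/\eta_k$ and $\int_S\rho_k=|S|$. Outside the band $|\theta_n|\le\eta_k^{1/4}$ we have $\rho_k\le\eta_k^{1/2}$. Using Hölder's inequality on the band, we find $c>0$ such that, for $B$ large and with $\eta_0=1$,
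$$\eta_{k-1}^{-1}\int_S\big(\rho_k^{1/p}+\rho_k^{1/q}\big)\lesssim\eta_k^{\,c}.\tag{18}$$

**Step 2. Estimates for $T$.** Let $m_N$ be the Fourier multiplier of $T_{G_N}$. Each oscillating term of $K_{G_N}$ has the form $\int_0^\infty t^{\alpha-n}(be^{ijN\psi})(x/t)\,dt/t$, with $b\in C_c^\infty(\mathcal U)$ and $j\neq0$. Its Fourier transform is $\int_0^\infty t^\alpha\,\widehat{be^{ijN\psi}}(t\xi)\,dt/t$. So (16) gives
$$|\partial^\beta m_N(\xi)|\lesssim|\xi|^{-\alpha-|\beta|}\times\begin{cases}N^{\alpha-n/2+|\beta|},&\xi\ne0,\\ 1,&\xi\notin\Gamma.\end{cases}\tag{19}$$

The multiplier of $T_{g_k}$ is $\eta^{\alpha/n}m_N(\xi',\eta\xi_n)$, where $N=N_k$ and $\eta=\eta_k$. We claim that the derivatives of order at most $n+1$ of $\xi_1^Lm_N(\xi',\eta\xi_n)$ are bounded on $S$, uniformly in $k$. If $(\xi',\eta\xi_n)\notin\Gamma$, they are $O(|\xi'|^{L-\alpha-n-1})$. Otherwise $|\xi'|\le\eta$, and they are $O(\eta^{L-2n-1}N^{2n+1})=O(1)$. This proves the claim.

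For a Schwartz function $w$ put $[w]=\sum_{|\beta|\le n+1}\int(1+|\xi|)^L|\partial^\beta\hat w|$. By the claim and homogeneity, $(1+|x|)^{n+1}|T_{g_k}\partial_1^Lw|\lesssim\eta_k^{\alpha/n}[w]$. Hence
$$\|T_{g_k}\partial_1^Lw\|_p\lesssim\eta_k^{\alpha/n}[w],\qquad\|T\partial_1^Lw\|_p\lesssim[w].\tag{20}$$
By approximating $w$ with functions in $C_c^\infty$, we see that Lemma 6 applies to $f=\partial_1^Lw$ for every Schwartz function $w$.

Choose a real even $\vartheta\in C_c^\infty(\{\xi_1\ne0\})$ equal to $1$ near all the points $j\nabla\psi(x)/2\pi$ which arise from the terms of $\tilde H_{1,N}$ and $\tilde H_{2,N}$. This is possible because $\partial_1\psi\neq0$. Let $v_{i,N}$ be obtained from $\tilde H_{i,N}$ by applying the multiplier $\vartheta(\xi/N)$. By (16), $v_{i,N}-\tilde H_{i,N}=O(N^{-\infty})$ in every Schwartz seminorm.

With $N=N_k$, $\eta=\eta_k$ and $M=M_k$, we claim that
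$$\|T(v_0\circ M)\|_p\lesssim\eta^{-3n-1},\qquad\|T(v_{i,N}\circ M)\|_p\lesssim\eta^{-3n-1}N^{-n/2}.\tag{21}$$
Let $v$ be $v_0$ or $v_{i,N}$. The norms $\|\partial^\beta\hat v\|_2$ are bounded uniformly in $N$. Since $p<2$, Hölder's inequality and Plancherel's theorem give, for any multiplier $m$,
$$\|m(D)v\|_p\lesssim\|(1+|x|)^nm(D)v\|_2\lesssim\max_{|\beta|\le n}\ \sup_{\operatorname{supp}\hat v}|\partial^\beta m| .$$
After the change of variables $M$, the block $g_j$ acts on $v$ through the multiplier $m_{N_j}(M_j^{-1}M\xi)$. There are three cases.

- If $j=k$, then (19) gives the bound $O(1)$ for $v_0$, whose spectrum avoids $\Gamma$. It gives $O(N^{-n/2})$ for $v_{i,N}$, whose spectrum lies where $|\xi|\approx N$.
- If $j<k$, the derivatives in question are $O(N_j^{2n}\eta^{-3n}|\xi|^{-\alpha})$ on the spectrum of $v$. Here $N_j^{2n}\le1/\eta$ for $B$ large, and $N^{-\alpha}\le N^{-n/2}$.
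- If $j>k$, we use (20). The spectrum of $v$ avoids $\{\xi_1=0\}$, so $v\circ M=\partial_1^Lw$ with $[w]\lesssim N^{C(n,L)}$. For $B$ large, the total contribution of these blocks is $O(N^{-n})$.

This proves (21).

We need one more way to produce functions of the form $\partial_1^Lw$. Let $\varphi_{1/r}$ be a standard mollifier at scale $1/r$. Take $\pi\in C_c^\infty(\mathbb R)$ with integral $1$ and vanishing moments of orders $1,\dots,L-1$, and let $\pi_r=r^{-1}\pi(\cdot/r)$. With $*_1$ denoting convolution in $x_1$, put
$$\mathcal R_rv=(\delta_0-\pi_r)*_1(\varphi_{1/r}*v),\qquad r\ge1 .$$
The measure $\delta_0-\pi$ is the $L$-th derivative of a bounded, compactly supported function. So if $v$ is supported in $B_2$ and $\|v\|_{C^1}\le1$, then $\mathcal R_rv=\partial_1^Lw$ with $w\in C_c^\infty$, and
$$[w]\lesssim r^{C_L},\qquad\|\mathcal R_rv-v\|_1\lesssim1,\qquad\|\mathcal R_rv-v\|_\infty\lesssim\frac1r,\qquad\|\nabla\mathcal R_rv\|_1+\|\nabla\mathcal R_rv\|_\infty\lesssim1.\tag{22}$$
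Here $C_L$ depends only on $n$ and $L$.

**Step 3. The test function.** Put $\Delta_k=g_{\le k}^\dagger-g_{<k}^\dagger$. Since $q>2$,
$$\|\Delta_k\|_{L^p(S)}\lesssim\epsilon_k,\qquad\|\tilde\Delta_k\|_{C^1}\lesssim N_k^q .$$
Fix $J$, and let $\lambda=N_J^{3D}$ and $r(t)=(\lambda/t)^{\alpha/(2C_L)}$. All constants below are independent of $J$. For $k\le J$, dropping the index $k$ from $N,\epsilon,M$, define:

| Range of $t$ | $v_{k,t}$ | $h_{k,t}$ |
|---|---|---|
| $(N^\delta,N^{1+\delta})$ | $\epsilon^{q-1}v_0\circ M$ | $\epsilon^{q-1}h_0\circ M$ |
| $(N^{1+\delta},N^D)\cup(\lambda N^{-D},\lambda N^{-7\delta})$ | $\epsilon^{q-1}(v_0+v_{1,N})\circ M$ | $\epsilon^{q-1}(h_0+H_{1,N})\circ M$ |
| $(N^D,\lambda N^{-D})$ | $\mathcal R_{r(t)}\tilde\Delta_k$ | $\Delta_k$ |
| $(\lambda,\lambda N^{p/2-7\delta})$ | $\epsilon^{q-1}v_{2,N}\circ M$ | $\epsilon^{q-1}H_{2,N}\circ M$ |

Both functions are zero for other $t$, and for $k>J$. We call the third range the *middle range* of $k$, and the others its *outer ranges*. The middle ranges shrink as $k$ increases. On the middle range of $k$ we therefore have $\sum_{j\le k}h_{j,t}=g_{\le k}^\dagger$.

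Let $v_t=\sum_kv_{k,t}$ and $h_t=\sum_kh_{k,t}$, and define $f$ by (13). Then $f=\partial_1^Lw$ for a Schwartz function $w$. We choose $D\geq2$ so that
$$D\cdot\min\Big\{1,\ \frac\alpha2,\ \frac\alpha{2qC_L}\Big\}\ge q+1 .$$

We estimate the two integrals in (14).

- By (21) and $7\alpha>3n+1$, the outer ranges of $k$ contribute $O(\epsilon_k^{q-1}\lambda^\alpha)$ to the first integral. They contribute $O(\epsilon_k^{q-1})$ to the second, because the gradients of $v_0\circ M$ and $v_{i,N}\circ M$ are $O(N^\delta)$ and $O(N^{1+\delta})$ in $L^1\cap L^\infty$.
- By (20) and (22), the middle range of $k$ contributes $O(\lambda^\alpha N_k^{q-D\alpha/2})$ to the first integral, and $O(N_k^{q-D})$ to the second.

All of these are summable in $k$. Hence
$$I_\lambda(f)\ge\Phi(f)-C,\qquad\text{where}\quad\Phi(f)=\int Kf-\frac1p\|f\|_p^p .\tag{23}$$

**Step 4. Reduction to the sphere.** Let
$$F(x)=h_{|x|}(x),\qquad W(x)=\sum_k\epsilon_k|M_kx|^{\alpha-n}.$$
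Then $W\in L^q(S)$ and $|K|+|F|^{p-1}\le C_0W$. Polar coordinates give $\Phi(F)=\int\mathcal B(g,h_t)\,dt/t$.

Write $f=F+E'+E''$. Here $F+E'$ is the superposition obtained from $f$ by replacing $v_{i,N}$ with $\tilde H_{i,N}$, and $\mathcal R_{r(t)}\tilde\Delta_k$ with $\tilde\Delta_k$.

Both $\int W|v|$ and $\|v\|_p$ are invariant under $v\mapsto t^{-\alpha}v(\cdot/t)$. So (12), (22) and the choice of $D$ give
$$\int W|E''|+\|E''\|_p\lesssim\sum_kN_k^{-1}\lesssim1 .$$

The error $E'$ comes from the endpoints of the ranges. If $|v(x)|\le C_0(1+|x|)^{-2n}$, then splitting the integral at $t=|Mx|$ and using $\eta|x|\le|Mx|\le|x|/\eta$ gives
$$\Big|\int_a^bt^{-\alpha}v(Mx/t)\frac{dt}t-v^\sharp(Mx)\chi_{(a,b)}(|x|)\Big|\le C_0|Mx|^{-\alpha}\Big[\Xi\Big(\frac{|x|}a\Big)+\Xi\Big(\frac{|x|}b\Big)\Big].$$
Here $\Xi(r)=\min\{1,r/\eta,1/(\eta r)\}^\alpha$, and $\int_0^\infty\Xi\,dr/r=2\delta\log N+2/\alpha$. By (18),
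$$\int_SW\rho_k^{1/p}\le|S|\,\epsilon_k+O(\eta_k^c).$$
So the outer ranges of $k$ contribute to $\int W|E'|$ at most $C_0\delta\epsilon_k^q\ell_k$, plus a term summable in $k$.

The middle range of $k$ contributes an error bounded by $|\Delta_k(x)|$. It is supported where $|x|$ is within a factor $2$ of $N_k^D$ or of $\lambda N_k^{-D}$, and these shells are disjoint. It adds $O(\|\Delta_k\|_{L^p(S)})=O(\epsilon_k)$ to $\int W|E'|$.

The same bounds show that $|E'|^{p-1}\le C_0W$. Now use $\big||a+b|^p-|a|^p\big|\le C_0(|a|^{p-1}|b|+|b|^p)$ twice, first with $b=E'$ and then with $b=E''$. By the choice of $\delta$,
$$\Phi(f)\ge\Phi(F)-\frac\mu{10}\sum_{k\le J}\epsilon_k^q\ell_k-C .\tag{24}$$

**Step 5. The computation on the sphere.** Put
$$\Sigma_k=\int\Big[\mathcal B\Big(g_{\le k},\sum_{j\le k}h_{j,t}\Big)-\frac1q\|g_{\le k}\|_q^q\,\chi_{(1,\lambda)}(t)\Big]\frac{dt}t .$$
Then $\Sigma_0=0$, and $\Sigma_k\to\Phi(F)-\frac1q\|g\|_q^q\log\lambda$ as $k\to\infty$.

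Let $k\le J$. On the middle range of $k$ the integrands of $\Sigma_k$ and $\Sigma_{k-1}$ both vanish. Elsewhere they can differ only on $(1,N_k^D)\cup(\lambda N_k^{-D},\lambda N_k)$, a set of logarithmic length $O(\ell_k)$. On this set we use (18), together with
$$\big||a+b|^r-|a|^r-|b|^r\big|\lesssim|a|^{r-1}|b|+|a||b|^{r-1}\qquad(r=p,q).$$
The terms which mix the block $k$ with earlier blocks are $O(\eta_k^c)$. So the two integrands differ by
$$\mathcal B(\epsilon_kg_k,h_{k,t})-\frac{\epsilon_k^q}q\|g_k\|_q^q\,\chi_{(1,\lambda)}(t)+O(\eta_k^c).\tag{25}$$

The matrix $M_k$ drops out of (25), by the invariance noted in Step 1. With $N=N_k$, the main part of (25) equals $\epsilon_k^q$ times the following quantities:

- $\mathcal D(G_N,h_0)$, on a set of logarithmic length $\ell_k$;
- $\mathcal D(G_N,h_0+H_{1,N})$, on a set of logarithmic length at most $2D\ell_k$;
- $\mathcal B(G_N,H_{2,N})$, on a set of logarithmic length $(p/2-7\delta)\ell_k$;
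- $-\frac1q\|G_N\|_q^q$, on $(1,N^\delta)\cup(\lambda N^{-7\delta},\lambda)$, of logarithmic length $8\delta\ell_k$.

By (17) and the choice of $\delta$,
$$\Sigma_k-\Sigma_{k-1}\ge\Big(\frac45\mu-\frac\mu{25}-C_0\delta\Big)\epsilon_k^q\ell_k-C\ell_k\eta_k^c\ge\frac\mu2\,\epsilon_k^q\ell_k-C\ell_k\eta_k^c .$$

For $k>J$, formula (25) holds with $h_{k,t}=0$, and both integrands vanish outside $(1,\lambda N_J)$. For $B$ large, these indices together subtract at most
$$C_0D\,\ell_J\sum_{k>J}\epsilon_k^q+C\le\frac\mu{10}\epsilon_J^q\ell_J+C .$$

Combining these estimates with (23) and (24), we obtain
$$I_\lambda(f)-\frac1q\|g\|_q^q\log\lambda\ge\frac{3\mu}{10}\sum_{k\le J}\epsilon_k^q\log N_k-C .$$
The right side tends to $+\infty$ with $J$. By Lemma 6, $(\mathrm A_\gamma)$ fails for $\gamma=1/A_g$. This completes the proof of Theorem 1. ///
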